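\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\hf}{\tfrac12}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[The Archimedean non-tempered Gan-Gross-Prasad problem]{On the non-tempered Gan-Gross-Prasad problem for Archimedean classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

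\begin{abstract}
We study Bessel models of non-tempered representations of real and complex special orthogonal groups and of real unitary groups. We prove that the $L$-packet of a relevant pair of Arthur parameters has exactly one distinguished member, which is given by symplectic root numbers, as conjectured by Gan, Gross and Prasad. More generally, when two Langlands parameters interlace, we reduce the multiplicity to that of the tempered parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be $\R$ or $\C$, and let $E$ be $F$ or a quadratic extension of $F$. Let $c$ generate $\mathrm{Gal}(E/F)$, and let $|\cdot|$ be the normalized absolute value of $E$. For a nondegenerate quadratic ($E=F$) or Hermitian ($E\ne F$) space $V$ over $E$, let $G(V)$ be $\SO(V)$ or $\UU(V)$, respectively. Representations of these groups are Casselman-Wallach representations, and all linear and bilinear forms on them are continuous.

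\subsection{Bessel models}

Fix an anisotropic line $Ev_0$. We consider pairs $(V,W)$ such that $V\cong W\oplus Ev_0$ up to hyperbolic planes. Either space may be the larger one, and the roles of $V$ and $W$ are exchanged by changing the sign of the form on $Ev_0$. Let $(H,\nu)$ be the Bessel subgroup of $G(V)\times G(W)$ and its character \cite[\S12]{GGP1}. For representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$, put
\[
m(\pi,\sigma)=\dim\mathrm{Hom}_H(\pi\,\widehat\otimes\,\sigma,\nu).
\]
We call $(\pi,\sigma)$ distinguished if $m(\pi,\sigma)\neq0$. In the basic case $V=W\oplus Ev_0$, this number is the dimension of the space of $G(W)$-invariant bilinear forms on $\pi\times\sigma$. For irreducible representations it is at most one \cite{SZ,JSZ}.

The conjecture of \cite{GGP1} determines $m(\pi,\sigma)$ for generic $L$-parameters. Over Archimedean fields it was proved by Beuzart-Plessis and Xue for unitary groups \cite{BP,X1,X2}, and by Luo and C.~Chen for orthogonal groups \cite{Lu,CL,Ch1}. In \cite[Conjecture 6.1]{GGP2}, Gan, Gross and Prasad extended the conjecture to $L$-packets of Arthur type over all local fields. The analogue for general linear groups is due to Chan over $p$-adic fields \cite{Cha}; for Archimedean fields see \cite{CC} and the work of Boisseau used there. For $p$-adic orthogonal and unitary groups, R.~Chen, Chong and C.~Wang \cite{CCW} recently proved that relevance implies the existence of a unique distinguished pair, assuming some expected results for non-quasi-split forms. For Archimedean classical groups only special cases seem to be known, such as the rank one orthogonal groups studied by Kobayashi and Speh \cite{KS}. In this paper we prove this statement for all Archimedean Bessel models.

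\subsection{Classification of the irreducible representations}

The letters $\delta$ and $\gamma$ denote unitary discrete series representations of some $\GL_d(E)$, and also their parameters. Thus either $d=1$, or $E=\R$, $d=2$ and the parameter is a unitary twist of $D_k=\mathrm{Ind}_{\C^\times}^{W_\R}(z/\sqrt{z\bar z})^k$ with $k\geq1$. Put
\[
\delta[s]=\delta\otimes|\det|^s,\qquad \delta^c=\delta\circ c,\qquad \delta^*=(\delta^c)^\vee .
\]
We write $\times$ and $\rtimes$ for normalized parabolic induction. An irreducible representation $\pi$ of $G(V)$ is the Langlands quotient of a standard module
\[
S_\pi=\delta_1[s_1]\times\cdots\times\delta_k[s_k]\rtimes\pi_0,\qquad s_1\geq\cdots\geq s_k>0,
\]
with $\pi_0$ irreducible and tempered. We call the $s_i$ the exponents of $\pi$. The $L$-parameter of $\pi$ is a representation of the Weil group $W_E$, which we write as
\[
M=\bigoplus_{s\in\R}M_s[s],\qquad M_s\text{ bounded}.
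\]
Here $M_0$ is the parameter of $\pi_0$, and $M_s=\bigoplus_{s_i=s}\delta_i$ for $s>0$. For a representation $\sigma$ of $G(W)$ we use the notation $S_\sigma$, $\sigma_0$, $N$ and $N_s$. Multiplicities do not change when a representation of an even special orthogonal group is conjugated by the full orthogonal group, and we suppress such conjugations from the notation.

Let $S_a$ be the irreducible representation of $\mathrm{SL}_2(\C)$ of dimension $a$, with $S_0=0$. An Arthur parameter $\psi$ is a representation of $W_E\times\mathrm{SL}_2(\C)$. Its $L$-parameter is $w\mapsto\psi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. Following \cite[\S3]{GGP2}, a pair $(\psi,\psi')$ is \emph{relevant} if one can write
\begin{equation}\label{rel}
\psi=\bigoplus_i\xi_i\boxtimes S_{a_i},\qquad \psi'=\bigoplus_i\xi_i\boxtimes S_{b_i},\qquad |a_i-b_i|=1,
\end{equation}
with $\xi_i$ irreducible. In \cite{GGP2} the $\xi_i$ are bounded. We allow $\xi_i=\delta_i[x_i]$ with $-\hf<x_i<\hf$, as one has to for local components of global parameters in the absence of the Ramanujan conjecture.

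\subsection{The main result}

\begin{theorem}\label{main1}
Let $\psi_V$ and $\psi_W$ be Arthur parameters of $G(V)$ and $G(W)$, with $L$-parameters $M$ and $N$. Assume that $(\psi_V,\psi_W^\vee)$ is relevant. Then
\[
\sum_{(\pi,\sigma)}m(\pi,\sigma)=1,
\]
where $(\pi,\sigma)$ runs over the members of the Vogan $L$-packet of $(M,N)$ on the relevant pure inner forms. The distinguished member corresponds to the character of the component group defined by root numbers in \cite[\S6]{GGP1}.
\end{theorem}

This follows from a statement about arbitrary irreducible representations.

\begin{theorem}\label{main2}
Let $\pi$ and $\sigma$ be irreducible representations of $G(V)$ and $G(W)$, with $L$-parameters $M$ and $N$. Assume that
\begin{equation}\label{int}
M_s\subset N^c_{s-1/2}\quad\text{and}\quad N_s\subset M^c_{s-1/2}\qquad\text{for all real }s\geq\hf .
\end{equation}
Then $m(\pi,\sigma)=m(\pi_0,\sigma_0)$.
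\end{theorem}

Over $\C$ every tempered pair is distinguished, so we obtain the following.

\begin{corollary}
If $F=\C$ and \eqref{int} holds, then $m(\pi,\sigma)=1$.
\end{corollary}

\begin{remark}
The converse of Theorem \ref{main1}, which was also predicted in \cite{GGP2}, is false over $\R$, for the reason given in \cite{CCW} in the $p$-adic case. The trivial representations of $\UU(2,1)$ and $\UU(2,0)$ form a distinguished pair. The first lies in the $L$-packet of $1\boxtimes S_3$ and the second is tempered, so the parameters are not relevant. We prove nothing further about the converse, and we do not treat Fourier-Jacobi models.
\end{remark}

Our induction shares its outline with the method of Z.~Wang \cite{W} for finite classical groups. He reaches the basic case by inducing with a representation in general position. He then descends through see-saw pairs, removing the largest entry of a symbol at each step, until he arrives at a problem whose answer is known. We run a similar descent with the exponents of $\pi$ and $\sigma$ in place of the entries of the symbols. Condition \eqref{int} resembles his interlacing of partitions, and our inductive step uses integration over a closed orbit. The resulting induction is parallel to the $p$-adic one in \cite{CCW}. In both, the reduction of uniqueness to the tempered case goes back to M\oe glin and Waldspurger \cite{MW}. We use the Archimedean form of their results proved by C.~Chen in the preprint \cite{Ch2}.

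The descent stops at the exponent $\hf$, and most of our work is there. In \cite{CCW} this case is settled by decomposing certain induced representations with the $p$-adic theory of derivatives, and by comparing distinguished characters. The first tool is not available here, and over $\C$ the second gives no information. Instead we deform $\pi$ and $\sigma$ simultaneously. We choose the deformation so that the invariant form descends to the Langlands quotient at a general point of every reducibility hyperplane. A division argument then shows that it descends at the point where these hyperplanes meet. A comparison of characters, as in \cite{CCW}, is needed only in rank one.

The paper is arranged as follows. Section \ref{sec2} recalls the results that we use and treats the closed orbit. Section \ref{sec3} concerns intertwining operators of rank one. In Section \ref{sec4} we construct holomorphic families of invariant forms. Section \ref{sec5} settles the exponent $\hf$, and Section \ref{sec6} proves the two theorems.

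\section{Parabolic induction and multiplicities}\label{sec2}

\subsection{Standard modules}\label{sec2.1}

We use the following facts; see \cite{BW,SV,Mo}.

\begin{itemize}
\item[(S1)] The product $\delta[s]\times\delta'[s']$ is irreducible if $|\re(s-s')|<1$, and also if $s-s'=1$ and $\delta\not\cong\delta'$. In these cases the factors commute. A product whose exponents differ pairwise by less than $1$ is irreducible and generic.
\item[(S2)] For $\pi_0$ irreducible and tempered, $\delta[s]\rtimes\pi_0$ is irreducible if $0<\re s<\hf$, since its parameter is generic (see also \cite{Ch1,X2}). Both $\delta[s]\rtimes\pi_0$ and $\delta[s]\times\delta'$ are irreducible for $s$ outside a countable set.
\item[(S3)] The representation $\pi$ is the image of the long intertwining operator on $S_\pi$. This operator is a product of operators of rank one, and such a factor is invertible when the corresponding representation of rank one is irreducible.
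\item[(S4)] Let $\delta[s]$ be a factor of $S_\pi$ with the largest exponent, and let $\pi'$ be the Langlands quotient obtained by deleting it. Then $\delta[s]\rtimes\pi'$ is a quotient of $S_\pi$, and $\pi$ embeds in $\delta^*[-s]\rtimes\pi'$.
\end{itemize}

An \emph{auxiliary character} is a character $\chi=|\cdot|^{iy}$ with $y\in\R$ outside a null set that depends on the data at hand. It commutes with the other factors. If $\pi$ is irreducible, so is $\chi\rtimes\pi$, and its Langlands data are those of $\pi$ with $\pi_0$ replaced by $\chi\rtimes\pi_0$.

\subsection{Reduction to the basic case}

\begin{theorem}[\cite{BP,X1,Lu,CL,Ch1}]\label{temp}
Let $M$ and $N$ be bounded. The Vogan $L$-packet of $(M,N)$ has exactly one distinguished member $(\pi,\sigma)$ on the relevant pure inner forms. It corresponds to the character of \cite[\S6]{GGP1}. In particular, let $N'\subset N$ be a summand of the same duality type as $N$, of even dimension if $E=F$. The character of $\sigma$ takes, on the corresponding element of the component group, the value
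\[
\begin{cases}
\varepsilon(M\otimes N')\,\det M(-1)^{\dim N'/2}\det N'(-1)^{\dim M/2},&\text{if }E=F;\\
\varepsilon(M\otimes N',\psi_0),&\text{if }E\neq F.
\end{cases}
\]
Here $\psi_0$ is a nontrivial character of $E/F$. This character and the parametrization of the packets depend only on $(V,W)$.
\end{theorem}

\begin{theorem}[{\cite[\S1]{Ch2}; see also \cite{Ch1,X2}}]\label{chen}
\leavevmode
\begin{itemize}
\item[(i)] For irreducible $\pi$ and $\sigma$ we have $m(S_\pi,S_\sigma)=m(\pi_0,\sigma_0)$.
\item[(ii)] Let $\dim W-\dim V=2r-1>0$, and let $\pi,\sigma$ be arbitrary. Then
\[
m(|\cdot|^{s_1}\times\cdots\times|\cdot|^{s_r}\rtimes\pi,\sigma)=m(\pi,\sigma)
\]
for $(s_1,\ldots,s_r)$ outside countably many algebraic hypersurfaces.
\item[(iii)] Let $r$ be as in (ii), let $\pi,\sigma$ be irreducible, and let $\tau$ be a generic representation of $\GL_r(E)$. Then $m(\tau\rtimes\pi,\sigma)\geq m(\pi,\sigma)$.
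\end{itemize}
\end{theorem}

The next statements hold for all dimensions, and with $V$ and $W$ exchanged.

\begin{corollary}\label{ind}
\leavevmode
\begin{itemize}
\item[(i)] For auxiliary $\chi$ we have $m(\chi\rtimes\pi,\sigma)=m(\pi,\sigma)$.
\item[(ii)] If $(\pi,\sigma)$ is irreducible and distinguished, and $\tau$ is irreducible and generic, then $(\tau\rtimes\pi,\sigma)$ is distinguished.
\item[(iii)] If moreover $\pi,\sigma,\tau$ are tempered, then $m(\tau\rtimes\pi,\sigma)=1$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If $V$ is the smaller space, apply Theorem \ref{chen}(ii) to $(\pi,\sigma)$ and, if $r>1$, to $(\chi\rtimes\pi,\sigma)$. If $V$ is the larger space, four applications give
\[
m(\pi,\sigma)=m(\pi,\rho\rtimes\sigma)=m(\chi\rtimes\pi,\rho\rtimes\sigma)=m(\chi\rtimes\pi,\chi'\times\rho\rtimes\sigma)=m(\chi\rtimes\pi,\sigma),
\]
where $\rho$ is a product of auxiliary characters. By weak compactness of equicontinuous sets of forms, these multiplicities are Borel functions of the parameters. So Fubini's theorem applies to the exceptional sets.

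(ii) By (i) we may add auxiliary characters until Theorem \ref{chen}(iii) applies, and remove them afterwards.

(iii) The representation $\tau\rtimes\pi$ is a multiplicity free sum of members of one $L$-packet. Use (ii) and Theorem \ref{temp}.
\end{proof}

By (i), we may add auxiliary characters to $\pi_0$ and $\sigma_0$ whenever we wish. We therefore assume from now on that all spaces carrying tempered representations are isotropic and of dimension at least $3$.

\subsection{The closed orbit}

\begin{proposition}\label{closed}
Let $s\in\C$, let $\pi'$ be irreducible, and let $\pi$ be a nonzero subrepresentation of $\delta^*[-s]\rtimes\pi'$. If $m(\pi',\sigma')\neq0$, then $m(\pi,\delta^c[s-\hf]\rtimes\sigma')\neq0$.
\end{proposition}

\begin{proof}
After adding auxiliary characters we may assume that $V=W\oplus Ev_0$. Let $X\subset W$ be totally isotropic of dimension $d$, and let $P\subset G(V)$ and $Q\subset G(W)$ be its stabilizers. The unipotent radical of $Q$ lies in that of $P$. On $Q$, the square roots of the two modulus characters differ by $|\det_X|^{1/2}$.

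Let $\beta$ be the tensor product of the pairing between $\delta^*$ and $\delta^c$ with a nonzero invariant form on $\pi'\times\sigma'$. Then
\[
B(f,f')=\int_{Q\backslash G(W)}\beta(f(h),f'(h))\,dh,\qquad f\in\pi,\quad f'\in\delta^c[s-\hf]\rtimes\sigma',
\]
is well defined and invariant. The values $f(1)$ form a nonzero $P$-stable subspace of the irreducible representation $\delta^*[-s]\boxtimes\pi'$, so they are dense. Choose $f$ and $y$ with $\beta(f(1),y)\neq0$. A suitable $f'$ with $f'(1)=y$, supported near the base point, gives $B(f,f')\ne0$.
\end{proof}

\section{Intertwining operators of rank one}\label{sec3}

In this section $\pi_0$ is irreducible and tempered, and $I_x$ denotes one of
\[
\delta[\hf+x]\rtimes\pi_0,\qquad \delta[\hf+x]\times\delta[-\hf-x].
\]
Let $G$ be the group on which $I_x$ lives, $K$ a maximal compact subgroup, and $Z(\mathfrak g)$ the center of the enveloping algebra. Let $J(x)$ be the standard intertwining operator on $I_x$, in the compact picture. It is holomorphic near $x=0$.

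The restriction of a parameter $M$ to $\C^\times$ is a sum of characters $z^p\bar z^q$. The \emph{coordinates} of $M$ are the numbers $p$, together with the numbers $q$ if $G$ is a complex group. For a general linear group we take the coordinates of $M\oplus M^\vee$. They depend only on the infinitesimal character, and their power sums come from $Z(\mathfrak g)$.

\subsection{The constituents}

\begin{lemma}\label{const}
The Langlands quotient occurs once in $I_0$, and all other constituents are tempered. If $\delta\not\cong\delta^*$, then $\delta[\hf]\rtimes\pi_0$ is irreducible.
\end{lemma}

\begin{proof}
For general linear groups this is the known composition series at the end of the complementary series \cite{Sp,Ta}. Let $I_0=\delta[\hf]\rtimes\pi_0$. Its vector of exponents is $\mu=(\hf,\ldots,\hf,0,\ldots,0)$, with $d$ nonzero entries. By \cite[IV.4.13]{BW}, the Langlands quotient occurs once, and any other constituent has a vector of exponents $\mu'\neq\mu$ in the convex hull of the Weyl orbit of $\mu$. All coordinates have real part in $\hf\Z$, so the entries of $\mu'$ lie in $\hf\Z$. Hence $\mu'=0$, unless $d=2$ and $\mu'=(\hf,0,\ldots,0)$.

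We exclude the latter case, in which $E=\R$. Let $\Xi$ denote Harish-Chandra's function, and let $m_1\geq m_2$ be the singular values of an element of $\GL_2(\R)$. The finite matrix coefficients of $\delta$ are $O(\Xi\cdot(m_2/m_1)^{1/2})$, so those of $\delta[\hf]$ are $O(\Xi\cdot m_2)$.

Put $a_t=\mathrm{diag}(t,1,\ldots,1,t^{-1})$ with $t\geq1$. If an element of $Ka_tK$ stabilizes a plane, its restriction to that plane has $m_2\leq1$, by the min-max principle. The integral over $K$ which gives the matrix coefficients of an induced representation now shows that the $K$-finite coefficients of $I_0$ are $O(\Xi(a_t))$ along $a_t$. By Langlands' limit formula, a representation with exponents $(\hf,0,\ldots,0)$ has a coefficient which exceeds $\Xi(a_t)$ by a factor $t^{1/2}$, up to powers of $\log t$. So it is not a constituent.

Finally, suppose that $I_0$ has a tempered constituent. Then $I_0$ has the same infinitesimal character as its Hermitian dual, and hence as $\delta^*[\hf]\rtimes\pi_0$. Comparing coordinates gives $\delta\cong\delta^*$.
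\end{proof}

\subsection{The pole of the inverse}

\begin{proposition}\label{pole}
On each $K$-isotypic subspace, $xJ(x)^{-1}$ is holomorphic at $x=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{const} we may assume $\delta\cong\delta^*$ in the classical case. In the general linear case we twist so that $\delta$ is $1$ or $D_k$. Then the coordinates of $\delta$ are real.

Suppose that $J(x)^{-1}$ has a pole of order at least $2$. Then there is a holomorphic $K$-finite vector $f(x)$ with $f(0)\neq0$ and $J(x)f(x)=O(x^2)$. Reducing modulo $x^2$ gives a self-extension $\widetilde I$ of $I_0$ and an intertwining operator $\widetilde J$ on it. Let $A=\ker\widetilde J$. It contains $f$, and $xf\neq0$. The Langlands quotient occurs twice in $\widetilde I$ and twice in the image of $\widetilde J$. So all constituents of $A$ are tempered, and the $K$-finite matrix coefficients of $A$ satisfy Harish-Chandra's weak inequality.

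Let $\varphi$ and $\varphi'$ be the matrix coefficients of $f$ and $xf$ against a $K$-finite dual vector, chosen so that $\varphi'\neq0$. Let $\lambda(x)$ be the infinitesimal character of $I_x$. For $z\in Z(\mathfrak g)$ we have
\begin{equation}\label{jordan}
z\varphi=z(\lambda(0))\,\varphi+\frac{d}{dx}z(\lambda(x))\Big|_{x=0}\,\varphi'.
\end{equation}

Consider the Schwartz functions on $G$ with the same left and right $K$-types as $\varphi$. By the Plancherel theorem \cite{HC}, \cite[Chapter 13]{Wa}, the wave packet map is a continuous surjection onto this space from a finite direct sum of Schwartz spaces $\mathcal S(i\mathfrak a^*)$. Each $i\mathfrak a^*$ parametrizes a series of tempered representations, and $Z(\mathfrak g)$ acts on $\mathcal S(i\mathfrak a^*)$ through their infinitesimal characters. Thus $\varphi$ gives a distribution on the union of these spaces. By \eqref{jordan}, it is supported on the finitely many points with infinitesimal character $\lambda(0)$. So there is an $n\geq2$ such that $z\varphi=0$ whenever $z$ vanishes to order $n$ at these points along each $i\mathfrak a^*$.

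Let $b$ be the largest coordinate of $\delta[\hf]$. Choose a polynomial $h$ such that $h(u)\equiv u-b$ modulo $(u-b)^n$, and such that $h$ vanishes to order $n$ at all other coordinates of $\lambda(0)$. Put $z=\sum_ph(p)$, the sum running over the coordinates.

Along a tempered series, every coordinate is a real constant or belongs to a pair $e+y$, $e-y$, with $e$ a real constant and $y$ an imaginary variable. If one member of a pair equals $b$, then $e=b$ and $y=0$, and $h(b+y)+h(b-y)=O(y^n)$. Hence $z$ vanishes to order $n$ at the points in question, and $z\varphi=0$.

On the other hand, the nonconstant coordinates of $\lambda(x)$ that tend to $b$ are all equal to $b+x$. So $z(\lambda(x))=\alpha x+O(x^2)$ with $\alpha>0$. This contradicts \eqref{jordan}.
\end{proof}

\subsection{Root numbers}

\begin{proposition}\label{sign}
Let $\delta\cong\delta^*$. Let $\sigma$ be irreducible and tempered, with $m(\pi_0,\sigma)\neq0$, and assume that $\delta^c$ has odd multiplicity in its parameter $N$. Then $m(T,\sigma)=0$ for every tempered constituent $T$ of $\delta[\hf]\rtimes\pi_0$.
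\end{proposition}

\begin{proof}
If $F=\C$, then $\delta$ is trivial and has even multiplicity in $N$. So $F=\R$, and $\delta^c$ has the same duality type as $N$.

Let $\rho$ be a product of $d$ auxiliary characters. Then $T$ and $T'=\rho\rtimes\pi_0$ are tempered representations of the same group, and $m(T',\sigma)\neq0$. Let $M$ and $M'$ be their parameters. They have the same dimension, and the same determinant if $E=F$. By Theorem \ref{temp}, it suffices to find a summand $N'$ for which $M\otimes N'$ and $M'\otimes N'$ have opposite root numbers.

Suppose $E=\C$. Write $\chi_a=(z/\bar z)^a$ for $a\in\hf\Z$, and let $\delta=\chi_a$. A bounded parameter is determined by its coordinates, so $M=M_0\oplus\chi_{a+1/2}\oplus\chi_{a-1/2}$. Take $N'=\chi_{-a}$. We have $\varepsilon(\chi_{1/2}\oplus\chi_{-1/2},\psi_0)=-1$, while $\varepsilon(\xi\oplus\xi^*,\psi_0)=1$ for every $\xi$. This gives the claim.

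Suppose $E=\R$. If $\delta=D_k$, take $N'=D_k$. If $\delta$ is a character, then both $1$ and $\sgn$ have odd multiplicity in $N$; put $k=0$ and take $N'=D_0:=1\oplus\sgn$. For the standard additive character, $\varepsilon(D_l[iy])=i^{l+1}$. Also $D_k\otimes D_l=D_{k+l}\oplus D_{|k-l|}$. Hence, for every bounded $M$,
\[
\varepsilon(M\otimes D_k)=\prod_p i^{\,1+\max(k,\,2|\re p|)},
\]
where $p$ runs over the coordinates of $M$. Besides the coordinates of $M_0$, the parameter $M'$ has $2d$ coordinates of real part $0$. The parameter $M$ has instead $\pm\frac{k+1}2$, and also $\pm\frac{k-1}2$ if $d=2$. So the two root numbers differ by the factor $i^2=-1$.
\end{proof}

\section{Holomorphic families of invariant forms}\label{sec4}

Let $X_\lambda$ and $\Sigma_\lambda$ be induced from fixed irreducible representations, with twists that depend affinely on $\lambda$ in a connected open set $U\subset\C^n$. We realize them in the compact picture, and we assume that the dimensions of the two underlying spaces differ by one. A \emph{family} for $(X_\lambda,\Sigma_\lambda)$ is a collection of invariant forms $B_\lambda$, not all zero, such that every function $\lambda\mapsto B_\lambda(f,v)$ is holomorphic. By the Banach-Steinhaus theorem a family is locally equicontinuous.

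The integral used below is that of \cite{JSZ,GSS,Ch2}. We need it to depend holomorphically on all the parameters, and we obtain this from the center of the enveloping algebra.

\subsection{Adding a character}

Put $H=G(W)$. Let $U_Q$ be the unipotent radical of the stabilizer $Q$ of an isotropic line in $W$, and let $A\cong E^\times$ be the general linear factor of a Levi subgroup of $Q$.

\begin{lemma}\label{center}
There is a monic polynomial $z(u)$ with coefficients in $Z(\mathfrak h)$ with the following property. For each character $\chi$ of $A$ there is a constant $c_\chi$ such that $z(s+c_\chi)$ kills every smooth vector valued function $f$ on $H$ satisfying
\[
f(anh)=\chi(a)|a|^sf(h),\qquad a\in A,\quad n\in U_Q.
\]
\end{lemma}

\begin{proof}
Let $\mu_i$ be the standard coordinates on the dual of a Cartan subalgebra, using only the holomorphic ones if $F=\C$. Via the Harish-Chandra isomorphism, take $z(u)=\prod(u-\mu_i)$ in the unitary case and $z(u)=\prod(u^2-\mu_i^2)$ in the orthogonal case. On left $U_Q$-invariant functions, $Z(\mathfrak h)$ acts through its image in the center attached to the Levi subgroup. This image of $z(u)$ has the factor $u-\mu_1$, where $\mu_1$ is a shift of an element of the complexified Lie algebra of $A$. That element acts on $f$ by $s$ plus a constant.
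\end{proof}

\begin{lemma}\label{add}
Let $X_\lambda$ and $\Sigma_\lambda$ be representations of $G(V')$ and $G(W)$, with $\dim W=\dim V'+1$, and let $B_\lambda$ be a family for them on $U$. Let $\chi$ be a character, $\Omega\subset\C$ a disc, and $U'\Subset U$ a nonempty connected open set. Then there is a family for $(\chi[s]\rtimes X_\lambda,\Sigma_\lambda)$ on $\Omega\times U'$.
\end{lemma}

\begin{proof}
Write $W=V'\oplus Ew_0$ and $V=W\oplus Ev_0$, with $e=v_0+w_0$ isotropic. Let $P$ be the stabilizer of $Ee$ in $G(V)$. Then $P\cap H=H':=G(V')$. The space $P\backslash G(V)$ of isotropic lines is the union of the open orbit $H'\backslash H$ and the closed orbit $Z$ of lines in $W$. Let $I^{(n)}$ be the space of $f\in\chi[s]\rtimes X_\lambda$ that vanish to order $n$ along $Z$. In the compact picture it does not depend on $(s,\lambda)$. Consider
\begin{equation}\label{openint}
\int_{H'\backslash H}B_\lambda(f(h),\Sigma_\lambda(h)v)\,dh .
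\end{equation}
The coset of $h$ is determined by $w=h^{-1}w_0$, and it has a representative whose norm is bounded by a polynomial in $\|w\|$. The line through $v_0+w$ has distance $O(\|w\|^{-1})$ from $Z$. By moderate growth, which is uniform on $\Omega\times U'$, the integrand is $O(\|w\|^{n_0-n})$ for $f\in I^{(n)}$, with $n_0$ independent of $n$. Fix $n$ large. Then \eqref{openint} defines invariant forms on $I^{(n)}\times\Sigma_\lambda$ which are holomorphic in $(s,\lambda)$.

The quotient $I^{(j)}/I^{(j+1)}$ consists of sections over $Z=Q\backslash H$ of the inducing bundle tensored with the $j$-th symmetric power of the conormal bundle. On the fiber, $U_Q$ acts trivially, and $A$ acts through finitely many characters, each equal to $|\cdot|^s$ times a fixed character. By Lemma \ref{center}, a finite product $z_s=\prod_iz(s+c_i)$ maps $\chi[s]\rtimes X_\lambda$ into $I^{(n)}$.

Define $B'_{s,\lambda}(f,v)$ by replacing $f$ with $z_sf$ in \eqref{openint}. This is holomorphic and invariant. If $f$ has compact support in the open orbit, integration by parts shows that $B'_{s,\lambda}(f,v)$ is $b(s,\lambda)$ times \eqref{openint}. Here $b(s,\lambda)$ is the scalar by which the transpose of $z_s$ acts on $\Sigma_\lambda$, and it is a monic polynomial in $s$. Taking $f$ supported near the base point, we see that $B'_{s,\lambda}\neq0$ whenever $B_\lambda\neq0$ and $b(s,\lambda)\neq0$.
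\end{proof}

\begin{lemma}\label{finite}
Let $E=\R$ and $V=W\oplus\R v_0$. Let $\phi$ be an irreducible finite dimensional representation of $\GL_2(\R)$, and let $\Sigma$ be a representation of $G(W)$ with an infinitesimal character. Then $m(\phi[s]\rtimes X,\Sigma)=0$ for all but finitely many $s$.
\end{lemma}

\begin{proof}
An isotropic plane not contained in $W$ has a basis $e_1$, $v_0+w_0$ with $e_1,w_0\in W$. Let $Q$ be the stabilizer of $\R e_1$ in $H$, and choose $A$ to fix $w_0$. Then $AU_Q$ stabilizes the plane. It acts on the plane by triangular matrices, and it acts trivially on the quotient of the orthogonal complement by the plane.

Filter $\phi$ by a flag that is stable under triangular matrices. Applying Lemma \ref{center} to the successive quotients, we find a product $z_s=\prod_iz(s+c_i)$ such that $z_sf$ vanishes at all these planes, for every $f\in\phi[s]\rtimes X$. These planes are dense, so $z_s$ annihilates $\phi[s]\rtimes X$. An invariant form is therefore killed by the monic polynomial in $s$ through which the transpose of $z_s$ acts on $\Sigma$.
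\end{proof}

\subsection{A nowhere vanishing family}

\begin{proposition}\label{family}
Let $(\pi_0,\sigma')$ be an irreducible tempered distinguished pair, and put
\[
S_x=\delta_1[\hf+x_1]\times\cdots\times\delta_k[\hf+x_k]\rtimes\pi_0,\qquad
\Sigma_t=\gamma_1[t_1]\times\cdots\times\gamma_r[t_r]\rtimes\sigma'.
\]
After adding auxiliary characters to $\pi_0$ and $\sigma'$, there is a family $\ell_{x,t}$ for $(S_x,\Sigma_t)$ on a neighborhood of $0$ such that every $\ell_{x,t}$ is nonzero.
\end{proposition}

\begin{proof}
We may assume that $(\pi_0,\sigma')$ is in the basic case, and we start with a constant family. Lemma \ref{add} adds a character with a new variable on the smaller side, which then becomes the larger side. We apply it to the two sides in turn, adding first the $\gamma_i$ and then the $\delta_i$. On the side that needs no factor we add $|\cdot|^y$, with a new variable $y$.

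To add a twist of $D_l$, recall that there are characters $\chi_1,\chi_2$ and an exact sequence
\[
0\to D_l[s]\to\chi_1[s+\tfrac l2]\times\chi_2[s-\tfrac l2]\to\phi[s]\to0,
\]
with $\phi$ finite dimensional. We add $\chi_2[b]$ and then $\chi_1[a]$. We divide the resulting family by the highest possible power of $a-b-l$ and restrict it to the hyperplane $a-b=l$. By Lemma \ref{finite}, its restriction to the representation induced from $D_l[s]$ is not identically zero.

Now give the variables $y$ general imaginary values, and move these characters next to $\pi_0$ and $\sigma'$ by intertwining operators, which are holomorphic and invertible near $0$. We obtain a family $B_\lambda$ for $(S_x,\Sigma_t)$, where $\lambda=(x,t)$. It may vanish at $\lambda=0$.

By Theorem \ref{chen}(i) and Corollary \ref{ind}(iii), the invariant forms at $\lambda=0$ are the multiples of one form $\ell$. Choose $(f_0,v_0')$ with $\ell(f_0,v_0')=1$, and put $g(\lambda)=B_\lambda(f_0,v_0')$. Restrict $B$ to a holomorphic curve germ through $0$ on which it is not identically zero. The leading Taylor coefficient is a nonzero invariant form at $0$, hence a nonzero multiple of $\ell$. So along every curve germ, each function $B_\lambda(f,v)$ vanishes at least to the order of $g$.

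By the valuative criterion \cite{LT}, the germ of $B_\lambda(f,v)$ is integral over the ideal $(g)$. Principal ideals of the ring of germs are integrally closed, so $g$ divides it. The Cauchy integral in the Weierstrass division theorem expresses all the quotients $B_\lambda(f,v)/g(\lambda)$ on one polydisc, and shows that they are continuous in $(f,v)$. Thus $\ell_\lambda=B_\lambda/g(\lambda)$ is a family, and $\ell_\lambda(f_0,v_0')=1$.
\end{proof}

\section{The Gan-Gross-Prasad problem: exponent one half}\label{sec5}

In this section we prove the following case of Theorem \ref{main2}.

\begin{theorem}\label{half}
Let $\pi$ be the Langlands quotient of $\delta_1[\hf]\times\cdots\times\delta_k[\hf]\rtimes\pi_0$. Let $\sigma$ be irreducible and tempered, with parameter $N$. If $\delta_1^c\oplus\cdots\oplus\delta_k^c\subset N$ and $m(\pi_0,\sigma)\neq0$, then $m(\pi,\sigma)\neq0$.
\end{theorem}

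\subsection{Reformulation}

We first choose $\gamma_1,\ldots,\gamma_r$, and a subvariety $Y$ of the space of pairs $(x,t)\in\C^k\times\C^r$. For each $\delta$ among the $\delta_i$, put $I_\delta=\{i:\delta_i\cong\delta\}$.

(1) For each pair $\{\delta,\delta^*\}$ with $\delta\not\cong\delta^*$ and with both members among the $\delta_i$, select one member $\delta$. For each $i\in I_\delta$ take one copy of $\delta^c$, and require its variable $t$ to equal $x_i$.

(2) Let $\delta\cong\delta^*$, and let $j\geq|I_\delta|$ be the multiplicity of $\delta^c$ in $N$. Take $r_\delta=\lfloor j/2\rfloor$ copies of $\delta^c$. Put
\[
Q_x(u)=u^{j-|I_\delta|}\prod_{i\in I_\delta}(u-x_i),\qquad P_x(u)=\frac{Q_x(u)+(-1)^jQ_x(-u)}2 .
\]
The polynomial $P_x$ is monic of degree $j$ and has the parity of $j$. Require the variables $t_m$ of these copies to satisfy
\begin{equation}\label{cover}
P_x(u)=u^{j-2r_\delta}\prod_m(u^2-t_m^2).
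\end{equation}
For example, if $j=|I_\delta|=2$, this is the cone $t^2=-x_1x_2$.

Let $\Gamma$ be the product of the groups of signed permutations of the variables in (2). The fibers of $Y\to\C^k$ are the $\Gamma$-orbits, and the fiber over $0$ is $\{0\}$.

By construction $N=N'\oplus\bigoplus_m(\gamma_m\oplus\gamma_m^*)$, where $N'$ is a bounded parameter of the same type. Let $(\pi_0',\sigma')$ be the distinguished member of the packet of $(M_0,N')$. By Corollary \ref{ind}(iii), $\pi_0'$ is distinguished with a summand of $\gamma_1\times\cdots\times\gamma_r\rtimes\sigma'$. By the uniqueness in Theorem \ref{temp}, $\pi_0'=\pi_0$ and this summand is $\sigma$.

We may add auxiliary characters to $\pi$ and $\sigma$, so we have a family $\ell_{x,t}$ for $(S_x,\Sigma_t)$ as in Proposition \ref{family}. The form $\ell_{0,0}$ is nonzero on $S_\pi\times\sigma$, by Theorem \ref{chen}(i).

Let $J(x)$ be the standard intertwining operator on $S_x$ from the maximal parabolic subgroup with Levi factor $\GL\times G(V_0)$ to its opposite, where $V_0$ carries $\pi_0$. It is holomorphic near $0$. By (S1), its image is the Langlands quotient $\pi_x$ of $S_x$, and $\pi_x=\pi$ at $x=0$. So it suffices to prove that
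\begin{equation}\label{goal}
\ell_{0,0}\text{ vanishes on }\ker J(0)\times\Sigma_0 .
\end{equation}

The operator $J(x)$ is a product of operators of rank one. There is one for each $\delta_i[\hf+x_i]\rtimes\pi_0$, and one for each $\delta_i[\hf+x_i]\times\delta_l^*[-\hf-x_l]$ with $i<l$. Let $\Delta(x)$ be the product of the pairwise non-proportional linear forms
\[
x_i\quad(\delta_i\cong\delta_i^*),\qquad x_i+x_l\quad(i<l,\ \delta_l\cong\delta_i^*).
\]
The factors of $J(x)$ that do not correspond to one of these forms are invertible at $0$, by (S1) and Lemma \ref{const}. Hence Proposition \ref{pole} shows that
\begin{equation}\label{R}
R(x)=\Delta(x)J(x)^{-1}\text{ is holomorphic at }0\text{ on each $K$-isotypic subspace.}
\end{equation}

\subsection{Vanishing result}

Let $\cH$ be one of the hyperplanes of $\{\Delta=0\}$. Let $\cH^\circ$ be the set of small $x\in\cH$ with the following properties.
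\begin{itemize}
\item If $\cH$ is $x_i+x_l=0$, then $x_i$ and $x_l$ are imaginary and nonzero.
\item Each variable $x_m$ that does not occur in the equation of $\cH$ is real and negative if $\delta_m\cong\delta_m^*$, and is imaginary otherwise.
\item All factors of $J(x)$, other than the one attached to $\cH$, are invertible.
\end{itemize}
By (S2), $\cH^\circ$ is obtained from an open cone in a real form of $\cH$, cut off near $0$, by removing a null set. So a holomorphic germ at $0$ on $\cH$ that vanishes on $\cH^\circ$ is zero.

\begin{proposition}\label{van}
If $x\in\cH^\circ$ and $(x,t)\in Y$, then $\ell_{x,t}$ vanishes on $\ker J(x)\times\Sigma_t$.
\end{proposition}

\begin{proof}
We first check that $t$ is imaginary. This is clear for the variables in (1). In (2), write $Q_x=Q'Q''$, where $Q'$ is even or odd with imaginary roots, and $Q''$ is monic with negative real roots. Then
\[
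P_x(u)=Q'(u)\cdot\frac{Q''(u)+(-1)^{\deg Q''}Q''(-u)}2 .
\]
If $Q''\neq1$ and $\re u\neq0$, then $|Q''(u)|\neq|Q''(-u)|$. So all roots of $P_x$ are imaginary. (This is the easy half of the Hermite-Biehler theorem.)

Thus $\Sigma_t$ is tempered. By Corollary \ref{ind}(iii) it has exactly one summand $\sigma_t$ that is distinguished with $\pi_0$. By Theorem \ref{chen}(i), $m(S_x,\Sigma_t)=1$, and $\ell_{x,t}$ vanishes on the other summands. There are two cases.

Case (A): $\cH$ is $x_i+x_l=0$, or $\cH$ is $x_i=0$ and the multiplicity $j$ of $\delta_i^c$ in $N$ is even. If $\delta_i\not\cong\delta_i^*$, label the indices so that $\delta_i$ is the member selected in (1). We claim that
\[
\Sigma_t\cong\delta_i^c[x_i]\rtimes\Sigma',
\]
where $\Sigma'$ is obtained from $\Sigma_t$ by deleting one factor. For (1) this holds by construction. For (2), note that $u^2-x_i^2$ divides $P_x$. Indeed, on $x_i+x_l=0$ it divides $Q_x$; and on $x_i=0$ the polynomial $P_x$ is even and vanishes at $0$. So some $t_m$ in \eqref{cover} equals $\pm x_i$. The claim follows, since unitary induction depends neither on the order of the factors nor on this sign.

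Let $\pi'$ be obtained from $S_x$ by deleting $\delta_i[\hf+x_i]$. All rank one operators of $\pi'$ are invertible, so $\pi'$ is an irreducible standard module. We have $m(\pi',\Sigma')=1$, by Theorem \ref{chen}(i) and Corollary \ref{ind}(iii). The deleted factor has the largest exponent, so $\pi_x$ embeds in $\delta_i^*[-\hf-x_i]\rtimes\pi'$ by (S4). Proposition \ref{closed} gives $m(\pi_x,\Sigma_t)\neq0$. Since $m(S_x,\Sigma_t)=1$, the form $\ell_{x,t}$ descends to $\pi_x\times\Sigma_t$.

Case (B): $\cH$ is $x_i=0$ and $j$ is odd. By (S1) we may write $S_x\cong\tau\rtimes(\delta_i[\hf]\rtimes\pi_0)$, where $\tau$ is the product of the other factors. Let $C$ be the kernel of the map from $\delta_i[\hf]\rtimes\pi_0$ to its Langlands quotient. The other factors of $J(x)$ are invertible, so $\ker J(x)=\tau\rtimes C$.

Every constituent $T$ of $C$ is tempered, by Lemma \ref{const}. The multiplicity of $\delta_i^c$ in the parameter of $\sigma_t$ is congruent to $j$ modulo $2$, so it is odd. Theorem \ref{chen}(i) and Proposition \ref{sign} give
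\[
m(\tau\rtimes T,\sigma_t)=m(T,\sigma_t)=0 .
\]
Hence $m(\ker J(x),\sigma_t)=0$, and the assertion follows.
\end{proof}

\subsection{Non-vanishing result}

We now prove \eqref{goal}. Fix a vector $v$ in the compact picture of $\Sigma_t$, and fix a $K$-isotypic subspace of $S_x$, which is finite dimensional. For $f$ in this subspace and $x$ near $0$, put
\[
\Phi_x(f)=\sum_{w\in\Gamma}\ell_{x,wt}(f,v),\qquad (x,t)\in Y.
\]
A $\Gamma$-invariant holomorphic function of the variables in (2) is a holomorphic function of the coefficients of the right side of \eqref{cover}. These coefficients are polynomials in $x$. So $\Phi_x$ is holomorphic in $x$, and $\Phi_0=|\Gamma|\,\ell_{0,0}(\cdot,v)$.

By \eqref{R} we have $J(x)R(x)=\Delta(x)$. So for $x\in\cH$ the image of $R(x)$ lies in $\ker J(x)$. By Proposition \ref{van}, $\Phi_x\circ R(x)$ vanishes on $\cH^\circ$, hence on $\cH$. This holds for every $\cH$, and $\Delta$ has no repeated factor. Therefore $\Phi_x\circ R(x)=\Delta(x)\Psi_x$ with $\Psi_x$ holomorphic. Composing with $J(x)$ gives
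\[
\Phi_x=\Psi_x\circ J(x).
\]
At $x=0$ this shows that $\ell_{0,0}(f,v)=0$ for every $K$-finite $f\in\ker J(0)$. These vectors are dense in $\ker J(0)$, and $v$ is arbitrary. This proves \eqref{goal} and Theorem \ref{half}. \qed

\section{The Gan-Gross-Prasad problem: general case}\label{sec6}

\subsection{Interlacing parameters}

We prove Theorem \ref{main2}. By Theorem \ref{chen}(i),
\[
m(\pi,\sigma)\leq m(S_\pi,S_\sigma)=m(\pi_0,\sigma_0)\leq1 .
\]
So we assume that $m(\pi_0,\sigma_0)=1$, and we have to show that $m(\pi,\sigma)\neq0$. It suffices to prove that
\begin{equation}\label{two}
m(\pi,S_\sigma)\neq0\qquad\text{and}\qquad m(S_\pi,\sigma)\neq0 .
\end{equation}
Indeed, the unique invariant form on $S_\pi\times S_\sigma$ then vanishes on the kernel of the Langlands quotient map in each variable, and so descends to $\pi\times\sigma$. We use induction on the total number of factors of $S_\pi$ and $S_\sigma$ whose exponent exceeds $\hf$.

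Suppose first that there are none. Let $\tau$ be the product of the factors of $S_\pi$ with exponent less than $\hf$, and let $\pi_1$ be the Langlands quotient obtained by deleting them. By (S1) and (S2), all rank one operators that involve a factor of $\tau$ are invertible. Hence $\pi\cong\tau\rtimes\pi_1$.

Since $M_{1/2}\subset N_0^c$, Theorem \ref{half} gives $m(\pi_1,\sigma_0)\neq0$. The representation $\tau$ and the general linear part of $S_\sigma$ are irreducible and generic, by (S1). Two applications of Corollary \ref{ind}(ii) give first $m(\pi,\sigma_0)\neq0$ and then $m(\pi,S_\sigma)\neq0$. The other half of \eqref{two} follows by symmetry.

Now let $s>\hf$ be the largest exponent of $\pi$ and $\sigma$. By symmetry we may assume that $S_\pi$ has a factor $\delta[s]$. By \eqref{int}, $S_\sigma$ has a factor $\delta^c[s-\hf]$. Let $\pi'$ and $\sigma'$ be the Langlands quotients obtained by deleting these two factors. The tempered parts do not change.

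The pair $(\pi',\sigma)$ satisfies \eqref{int}, because $N_{s+1/2}=0$. So does $(\pi',\sigma')$, because we remove $\delta$ from both sides of the inclusion $M_s\subset N^c_{s-1/2}$. By induction, both pairs are distinguished.

From the first pair and Corollary \ref{ind}(ii) we get $m(\delta[s]\rtimes\pi',\sigma)\neq0$. By (S4), this gives $m(S_\pi,\sigma)\neq0$.

From the second pair, (S4) and Proposition \ref{closed} we get
\[
m(\pi,\delta^c[s-\hf]\rtimes\sigma')\neq0 .
\]
The exponents of $\sigma$ are at most $s$, so (S1) allows us to move $\delta^c[s-\hf]$ to the front of $S_\sigma$. Thus $\delta^c[s-\hf]\rtimes\sigma'$ is a quotient of $S_\sigma$, and $m(\pi,S_\sigma)\neq0$. This proves \eqref{two} and Theorem \ref{main2}. \qed

\subsection{Parameters of Arthur type}

We prove Theorem \ref{main1}. We have $\psi_W^\vee\cong\psi_W^c$, so we may write $\psi_V$ and $\psi_W^c$ as in \eqref{rel}. A summand $\delta[x]\boxtimes S_a$ contributes one copy of $\delta$ to the $L$-parameter at each of the exponents
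\[
x+\tfrac{a-1}2,\quad x+\tfrac{a-3}2,\quad\ldots,\quad x-\tfrac{a-1}2 .
\]
The last of these is less than $\hf$. So if $s\geq\hf$ is in this list, then $s-\hf$ is in the corresponding list for $\delta[x]\boxtimes S_b$, for either value $b=a\pm1$. Summing over the summands gives \eqref{int}.

The map $(\pi,\sigma)\mapsto(\pi_0,\sigma_0)$ is a bijection between the Vogan $L$-packets of $(M,N)$ and $(M_0,N_0)$. It respects the relevant pure inner forms and the parametrization by characters of the common component group. The characters of \cite[\S6]{GGP1} attached to $(M,N)$ and $(M_0,N_0)$ agree, since summands $\xi\oplus\xi^*$ contribute trivially to them. This is the same reduction as for generic parameters in \cite{MW,Ch2}. By Theorem \ref{main2} the bijection preserves multiplicities, and Theorem \ref{main1} follows from Theorem \ref{temp}. \qed

\end{document}
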